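\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\slope}{slope}

\begin{document}

\title{The Shuffle Algebra over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} identified the generators of the elliptic Hall algebra with explicit elements of the shuffle algebra, for generic parameters $q_1,q_2$. We give the exact form of this result over $\BZ[q_1^{\pm1},q_2^{\pm1}]$ and at every specialization, including roots of unity and positive characteristic. As an application, we compute the non-localized equivariant $K$-theory of the commuting stack modulo torsion.
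\end{abstract}

\maketitle

\section{Introduction}

The shuffle algebra $\CA$ of Feigin and Odesskii (see \cite{F}) consists of the symmetric Laurent polynomials over $\kk=\BQ(q_1,q_2)$ that satisfy the wheel conditions. Schiffmann and Vasserot \cite{SV} mapped the positive half $\CE^+$ of the elliptic Hall algebra \cite{BS} into $\CA$. Negu\c{t} \cite{N1} proved that this map $\Upsilon$ is an isomorphism, and expressed the images $P_{k,d}=\Upsilon(u_{k,d})$ of the standard generators by formula \eqref{eqn:p} below. These results concern generic parameters, and the formula has denominators that vanish at roots of unity. Our aim is to remove this restriction. Set:
$$
R=\BZ[q_1^{\pm1},q_2^{\pm1}],\quad q_3=\frac1{q_1q_2},\quad M_n=(q_1^n-1)(q_2^n-1)(q_3^n-1),\quad \alpha=M_1
$$
Each side of $\Upsilon$ has a natural form over $R$. Let $\CS\subset\CA$ be the image of the $R$-algebra generated by the $u_{1,d}$. Let $\CW\subset\CA$ consist of the polynomials whose coefficients lie in $R$.

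By a \textbf{vector} we mean a pair $x=(k,d)\in\BZ_{>0}\times\BZ$, and its slope is $d/k$. Let $\Lambda$ be the ring of symmetric functions, with its usual elements $p_n,e_n,h_n,m_\lambda$. For a primitive vector $x$, let $f\mapsto f[x]$ be the homomorphism $\Lambda\otimes\kk\to\CA$ given by $p_n[x]=P_{nx}$. We write $\theta_{nx}=\theta_n[x]$, where:
\begin{equation}\label{eqn:theta}
\sum_{n\ge0}\theta_nt^n=\exp\Big(\sum_{n\ge1}\frac{M_np_nt^n}n\Big)
\end{equation}
A \textbf{convex path} $v$ is a finite multiset of vectors. Let $\ell(v)$ be their number and $k(v)$ the sum of their first coordinates. For primitive $x$, the integers $n$ with $nx\in v$ form a partition $\lambda(v,x)$. Taking all products in increasing order of slope, put:
$$
P_v=\prod_{y\in v}P_y,\qquad \theta_v=\prod_{y\in v}\theta_y,\qquad m_v=\prod_{x\text{ primitive}}m_{\lambda(v,x)}[x]
$$

\begin{theorem}\label{thm:main}
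For every vector $(k,d)$ we have:
$$
\Upsilon(u_{k,d})=\alpha^{k-1}\,\overline P_{k,d}
$$
where $\overline P_{k,d}$ is a Laurent polynomial with coefficients in $R$, one of which equals $1$. Moreover:
\begin{equation}\label{eqn:bases}
\CW=\bigoplus_v R\cdot\alpha^{\ell(v)-k(v)}\,m_v,\qquad\qquad \CS=\bigoplus_vR\cdot\alpha^{-\ell(v)}\,\theta_v
\end{equation}
and these bases are dual for the pairing \eqref{eqn:pair}.
\end{theorem}

Thus $\alpha^{k-1}$ is exactly the greatest common divisor of the coefficients of $P_{k,d}$, and $\overline P_{k,d}$ is non-zero at all values of the parameters. For example, $\overline P_{2,0}=1$ and $\overline P_{2,1}=z_1+z_2$. Theorem \ref{thm:main} determines what becomes of $\Upsilon$ under any specialization.

\begin{theorem}\label{thm:spec}
Let $F$ be a field of any characteristic, and let $q_1,q_2,q_3\in F^\times$ have product $1$. Let $\CA_F$ be the space of symmetric Laurent polynomials over $F$ that satisfy the wheel conditions \eqref{eqn:wheel}. Let $\CS_F\subset\CA_F$ be the algebra generated by the polynomials in one variable.
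\begin{enumerate}
\item The map $\CW\otimes_RF\to\CA_F$ is injective.
\item If $\alpha\ne0$ in $F$, then a basis of $\CS_F$ is given by the $\theta_v$ such that $M_{\gcd(k,d)}\neq0$ in $F$ for all $(k,d)\in v$.
\item We have $\CS_F=\CA_F$ if and only if none of $q_1,q_2,q_3$ is a root of unity. In this case $\CS\otimes_RF\to\CA_F$ is an isomorphism.
\end{enumerate}
\end{theorem}

The case $\alpha=0$ of part (2) is elementary, see Subsection \ref{sub:zero}. Our last result concerns the Grothendieck group $K_k$ of $(\BC^*)^2\times GL_k$-equivariant coherent sheaves on the variety of commuting pairs of $k\times k$ matrices. The sum $K=\bigoplus_kK_k$ is an $R$-algebra, with a homomorphism $\iota$ to the shuffle algebra \cite{SV}. Problem 1.3 of \cite{N3} asks for a description of $K$, and that paper also leaves open the image of $\iota$.

\begin{theorem}\label{thm:k}
The map $\iota$ induces an isomorphism of $R$-algebras:
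$$
K/(R\text{-torsion})\ \cong\ \CL:=\bigoplus_vR\cdot m_v
$$
This algebra is generated by the elements $e_n[(1,d)]$, for $n\geq1$ and $d\in\BZ$.
\end{theorem}

This settles the question of the image. It falls short of the full Problem in one respect: we do not prove that $K$ is torsion-free. We only show that the torsion of $K_k$ is killed by $\prod_{j\le k}(1-q_1^j)$ and by $\prod_{j\le k}(1-q_2^j)$.

The closest earlier results that we know are as follows. Lattices spanned by ordered products, with complex coefficients, go back to \cite{BS}. Wang \cite{W} found module generators for $\CS\otimes\BC$ in two and three variables, and necessary conditions for membership in general. For \emph{coprime} $(k,d)$, P\u{a}durariu and Toda \cite{PT} proved divisibility by $\alpha^{k-1}$ geometrically, and computed the $K$-theory of the corresponding quasi-BPS category modulo torsion. Generation in degree one is proved in \cite{N2} under a hypothesis on the absolute values of the parameters. The analogue of Theorem \ref{thm:k} with one matrix nilpotent is the main result of \cite{N3}, which we use; see \cite{JN} for other quivers. Related recent work includes \cite{BLM} and \cite{Ku}. A paper of Cautis, P\u{a}durariu and Toda on the derived category of the commuting stack is announced in \cite{C}. We have not seen it, and it may overlap with Theorem \ref{thm:k}. The sections are arranged as follows:

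\begin{itemize}
\item In Section \ref{sec:shuffle}, we fix notation and state the results of \cite{N1} that we need.
\item In Section \ref{sec:pair}, we compute the pairing between $\theta_v$ and $m_v$.
\item In Section \ref{sec:int}, we prove Theorem \ref{thm:main}, one prime of $R$ at a time.
\item In Section \ref{sec:spec}, we deduce Theorem \ref{thm:spec}.
\item In Section \ref{sec:comm}, we prove Theorem \ref{thm:k}, using a theorem of Ginzburg \cite{G}.
\item Section \ref{sec:app} is an Appendix containing four deferred proofs.
\end{itemize}

\section{The Shuffle Algebra}\label{sec:shuffle}

\subsection{}
Write $q=q_1q_2$, and let $\Sym$ denote the sum over all permutations of the variables. The $R$-module $\CV=\bigoplus_{k\ge0}R[z_1^{\pm1},\dots,z_k^{\pm1}]^{S_k}$ is an algebra under:
$$
f*g=\frac1{k!\,l!}\Sym\Big[f(z_1,\dots,z_k)\,g(z_{k+1},\dots,z_{k+l})\prod_{i\le k<j}\zeta\Big(\frac{z_i}{z_j}\Big)\Big]
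$$
where:
$$
\zeta(t)=\frac{(1-q_1t)(1-q_2t)(1-q_3t)}{t(1-t)}
$$
The product is a sum over shuffles, so it makes sense over any commutative $R$-algebra. We grade $\CV$ by the number of variables and the total degree. The \textbf{wheel conditions} on $f$ require that:
\begin{equation}\label{eqn:wheel}
(z_2-q_az_1)(z_2-q_bz_1)\quad\text{divides}\quad f(z_1,z_2,q_aq_bz_1,z_4,\dots)
\end{equation}
for all $a\ne b$ in $\{1,2,3\}$. They define the subalgebras $\CA\subset\CV\otimes\kk$ and $\CW=\CA\cap\CV$. We say that $f(z_1,\dots,z_k)$ has \textbf{slope} $\le\mu$ if its degree in any $i$ of the variables is at most $\mu i+i(k-i)$.

The paper \cite{N1} uses rational functions, and the kernel $\omega(t)=\frac{(t-1)(t-q)}{(t-q_1)(t-q_2)}$. The ratio $\zeta/\omega$ is invariant under $t\mapsto1/t$, and multiplication by $\prod_{i<j}(\zeta/\omega)(z_i/z_j)$ converts that setting into ours. All the objects involved are defined over $\kk$.

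\subsection{}
The elliptic Hall algebra $\CE$, with central elements set equal to $1$, is generated by $u_x$ for $x\in\BZ^2\setminus0$. Call two non-collinear points $x,y$ \textbf{admissible} if one of them is primitive and the triangle with vertices $0,x,x+y$ has no interior lattice point. The relations are $[u_x,u_y]=0$ for collinear $x,y$, and:
\begin{equation}\label{eqn:rel}
[u_y,u_x]=\operatorname{sign}\det(x,y)\cdot\frac{\theta_{x+y}}\alpha
\end{equation}
for admissible $x,y$. Here $\theta_{x+y}$ is built from the $u$'s as in \eqref{eqn:theta}. The subalgebra $\CE^+$ is generated by those $u_x$ for which $x$ is a vector.

\begin{theorem}[\cite{BS}, \cite{SV}, \cite{N1}]\label{thm:old}
There is an isomorphism $\Upsilon:\CE^+\to\CA$ with $\Upsilon(u_{1,d})=z_1^d$. The $P_v$ form a basis of $\CA$. If $n=\gcd(k,d)$ and $c=k/n$, then:
\begin{multline}\label{eqn:p}
P_{k,d}=\frac{(q_1-1)^k(1-q_2)^k}{(q_1^n-1)(1-q_2^n)}\cdot\\
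\Sym\left[\frac{\prod_{i=1}^kz_i^{\lfloor id/k\rfloor-\lfloor(i-1)d/k\rfloor}\ \sum_{s=0}^{n-1}\prod_{j=n-s}^{n-1}\frac{qz_{jc+1}}{z_{jc}}}{\prod_{i=1}^{k-1}\big(1-\frac{qz_{i+1}}{z_i}\big)}\prod_{i<j}\zeta\Big(\frac{z_i}{z_j}\Big)\right]
\end{multline}
\end{theorem}

\subsection{}\label{sub:split}
Let $x=(k,d)$ be a vector with $k\ge2$. Choose a vector $y'$ with first coordinate less than $k$ such that $\det(y',x)$ is positive and minimal, and put $y=x-y'$. By minimality, the only lattice points of the triangle $0,y',x$ are $y'$ and those on the edge $[0,x]$. Hence $y$ and $y'$ are primitive and admissible, and:
\begin{equation}\label{eqn:split}
\frac{\theta_x}\alpha=[P_y,P_{y'}]=\Big[\frac{\theta_y}\alpha,\frac{\theta_{y'}}\alpha\Big]
\end{equation}
If $x$ is primitive, then $\det(y',y)=1$. Formulas \eqref{eqn:theta} and \eqref{eqn:split} determine all $P_x$ recursively. It follows that $P_x$ is symmetric in $q_1,q_2,q_3$.

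For a \textbf{word} $w\in\BZ^k$, put $Z_w=z^{w_1}*\dots*z^{w_k}$. These elements span $\CS$ over $R$ and $\CA$ over $\kk$. Write $|w|_i=w_1+\dots+w_i$. For words of the same length and total sum, write $w\le w'$ if $|w|_i\le|w'|_i$ for all $i$. Let $w(x)$ be the word with total sum $d$ such that $|w(x)|_i=\lfloor id/k\rfloor+1$ for $0<i<k$. The following is proved in the Appendix.

\begin{lemma}\label{lem:word}
The element $\theta_x/\alpha$ equals $Z_{w(x)}$ plus a $\BZ$-linear combination of $Z_w$ with $w<w(x)$. In particular, it lies in $\CS$.
\end{lemma}

\section{The Pairing}\label{sec:pair}

\subsection{}
We use a version of the pairing of \cite{N1}. Since our conventions differ, we derive its properties here. For $f$ in $k$ variables, let $\widehat f$ be the expansion of $f/\prod_{i<j}\zeta(z_i/z_j)$ in non-negative powers of the $z_i/z_j$ with $i<j$. Set:
\begin{equation}\label{eqn:pair}
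\langle Z_w,f\rangle=\text{the coefficient of }z_1^{w_1}\cdots z_k^{w_k}\text{ in }\widehat f
\end{equation}
Elements of different bidegrees pair to zero. The next Lemma is proved in the Appendix.

\begin{lemma}\label{lem:sym}
Formula \eqref{eqn:pair} defines a symmetric bilinear form on $\CA$.
\end{lemma}

Since $\zeta(t)\in t^{-1}(1+tR[[t]])$, we have:
\begin{equation}\label{eqn:integral}
\langle\CS,\CW\rangle\subset R
\end{equation}

\subsection{}
Let $f\in\CA$ be homogeneous and $y=(i,e)$. Expand $f/\prod_{a\le i<b}\zeta(z_a/z_b)$ in powers of the $z_a/z_b$, and let $\Delta_yf$ be the part of degree $e$ in $z_1,\dots,z_i$. It satisfies the wheel conditions in both groups of variables, so it lies in $\CA\otimes\CA$. If $g$ has bidegree $y$, then:
\begin{equation}\label{eqn:adj}
\langle g*g',f\rangle=\langle g\otimes g',\Delta_yf\rangle
\end{equation}
This is immediate from \eqref{eqn:pair} when $g$ and $g'$ are of the form $Z_w$.

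\begin{lemma}[{\cite[Lemma 5.5]{N1}}]\label{lem:cop}
Let $x=y+y'$ be a sum of two vectors. If $\slope(y)\le\slope(x)$, then $\Delta_yP_x=0$. If $\slope(y)>\slope(x)$, $x$ is primitive and $y,y'$ are admissible, then $\Delta_yP_x=\theta_y\otimes\theta_{y'}/\alpha$.
\end{lemma}

In the second statement, $y$ is the lowest lattice point above $[0,x]$ with its first coordinate. So only the leading term of the expansion is involved. On this term $\Delta_y$ agrees with the coproduct of \cite{N1}, with $h_0=1$, because $\omega(0)=\omega(\infty)=1$.

\begin{proposition}\label{prop:dual}
For all convex paths $v,v'$ we have $\langle\theta_v,m_{v'}\rangle=\alpha^{k(v)}\delta_{v,v'}$.
\end{proposition}

\begin{proof}
We first compute $\Delta_yP_v$ when $\slope(y)$ is at most the smallest slope in $v$. Call the variables of the first tensor factor small, and the others large. To apply $\Delta_y$ to a shuffle product, one distributes the small variables among the factors and expands each factor. One also inserts $\phi(z_a/z_b)$ whenever a large variable $z_b$ lies in an earlier factor than a small variable $z_a$, where:
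\begin{equation}\label{eqn:phi}
\phi(t)=\frac{\zeta(1/t)}{\zeta(t)}=\prod_{a=1}^3\frac{1-t/q_a}{1-q_at}\in1+tR[[t]]
\end{equation}
By Lemma \ref{lem:cop}, a factor $P_x$ contributes to the small variables either $0$, or $x$, or a vector of slope greater than $\slope(x)$. The non-constant terms of $\phi$ raise the degree of the small variables. Our assumption on $y$ therefore leaves only:
$$
\Delta_yP_v=\sum_IP_I\otimes P_{v\setminus I}
$$
where $I$ runs over the subsets of the factors whose vectors add up to $y$. All vectors in such an $I$ have the slope of $y$.

To compute $\langle P_{v'},P_v\rangle$, we may assume by symmetry that the first vector $y$ of $v'$ satisfies the assumption above. By \eqref{eqn:adj}, the pairing is $\sum_I\langle P_y,P_I\rangle\langle P_{v'\setminus y},P_{v\setminus I}\rangle$. If $|I|\geq2$, then $\langle P_I,P_y\rangle=0$ by \eqref{eqn:adj} and Lemma \ref{lem:cop}. Put $N_y=\langle P_y,P_y\rangle$, and let $r_y$ be the multiplicity of $y$ in $v$. By induction:
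\begin{equation}\label{eqn:ortho}
\langle P_{v'},P_v\rangle=\delta_{v,v'}\prod_yr_y!\,N_y^{r_y}
\end{equation}

Next we find $N_y$. Let $x,y$ be vectors with $\det(y,x)=1$. Then $nx+y$ is primitive, and $P_{nx+y}=[P_{nx},P_y]$ by \eqref{eqn:rel}. Using \eqref{eqn:ortho}, \eqref{eqn:adj} and Lemma \ref{lem:cop}:
$$
N_{nx+y}=\langle P_{nx}*P_y,P_{nx+y}\rangle=\langle P_{nx},\theta_{nx}\rangle N_y=\frac{M_n}nN_{nx}N_y
$$
We have $N_{1,d}=1$. The case $n=1$ and Subsection \ref{sub:split} then give $N_{k,d}=\alpha^{k-1}$ for all primitive $(k,d)$. The case of general $n$ gives $N_{k,d}=n\alpha^k/M_n$ when $\gcd(k,d)=n$.

By \eqref{eqn:ortho}, the pairing is a product over the primitive vectors $x$. Apart from the factor $\alpha^{k(v)}$, on each slope it is the form on $\Lambda\otimes\kk$ for which the $p_\lambda$ are orthogonal, with norms $z_\lambda/\prod_iM_{\lambda_i}$. Here $z_\lambda$ is the norm of $p_\lambda$ for the Hall inner product. The substitution $p_n\mapsto M_np_n$ in one argument turns this form into the Hall inner product, and it sends $h_n$ to $\theta_n$. The claim follows because $h_\lambda$ and $m_\lambda$ are dual bases \cite[I.4]{Mac}.
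\end{proof}

\section{The Integral Forms}\label{sec:int}

\subsection{}
Put $S_v=\alpha^{-\ell(v)}\theta_v$ and $W_v=\alpha^{\ell(v)-k(v)}m_v$. These are dual $\kk$-bases of $\CA$ by Proposition \ref{prop:dual}, and $S_v\in\CS$ by Lemma \ref{lem:word}.

Let $H(t)=\sum_nh_nt^n$. Since $M_n=\sum_a(q_a^n-q_a^{-n})$, the series \eqref{eqn:theta} equals $\prod_aH(q_at)/H(t/q_a)$. Therefore:
\begin{equation}\label{eqn:tri}
\theta_n\in M_nh_n+R[h_1,\dots,h_{n-1}]
\end{equation}

\begin{proposition}\label{prop:int}
Every $W_v$ lies in $\CW$.
\end{proposition}

\begin{proof}
Since $\CW$ is an algebra, we may assume that $v$ has a single slope. Then $W_v=\alpha^{\ell(\lambda)-k}m_\lambda[x]$, where $k=k(v)$. As $R$ is a unique factorization domain, it is enough to show that the coefficients of $W_v$ lie in $R_\fp$ for every prime ideal $\fp$ of height one.

Suppose first that $\fp$ contains no $M_n$. This includes the case $\fp=(p)$ for a prime number $p$. Then $\alpha$ is a unit. By \eqref{eqn:tri}, $m_\lambda[x]$ is a polynomial over $R_\fp$ in the elements $\theta_{nx}\in\CS$, and we are done.

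Otherwise $\fp$ is generated by a cyclotomic polynomial $\Phi_r(q_a)$. Then $\BQ\subset R_\fp$, and $q_b^n-1$ is a unit for all $b\ne a$ and $n\geq1$. We claim that every $\overline P_y$ has coefficients in $R_\fp$. In \eqref{eqn:p}, the factor $1-qz_{i+1}/z_i$ divides the numerator of $\zeta(z_i/z_{i+1})$. The bracket is thus a Laurent polynomial over $R$ divided by the Vandermonde determinant, so its symmetrization lies in $\CV$. It remains to examine the scalar in front. By Subsection \ref{sub:split}, we are free to permute $q_1,q_2,q_3$.
\begin{itemize}
\item If $r>1$, take $a=3$. Both the scalar and $\alpha$ are then units.
\item If $r=1$, take $a=1$. For $y=(k',d')$, both the scalar and $\alpha^{k'-1}$ have valuation $k'-1$.
\end{itemize}
This proves the claim. Finally, $m_\lambda=\sum_\nu c_\nu p_\nu$ with $c_\nu\in\BQ$, where only partitions with $\ell(\nu)\le\ell(\lambda)$ occur. Hence:
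$$
W_v=\sum_\nu c_\nu\,\alpha^{\ell(\lambda)-\ell(\nu)}\ \overline P_{\nu_1x}*\overline P_{\nu_2x}*\cdots
$$
has coefficients in $R_\fp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $f\in\CW$ and $g\in\CS$, duality gives:
$$
f=\sum_v\langle S_v,f\rangle W_v,\qquad g=\sum_v\langle g,W_v\rangle S_v
$$
Since $S_v\in\CS$ and $W_v\in\CW$, all these coefficients lie in $R$ by \eqref{eqn:integral}. This proves \eqref{eqn:bases}.

For the path $v=\{x\}$ we have $W_v=\overline P_x$, so $\overline P_x\in\CW$. By Lemma \ref{lem:cop} and \eqref{eqn:adj}, $\langle Z_w,\overline P_x\rangle=0$ unless $w\ge w(x)$. Lemma \ref{lem:word} then gives:
$$
\langle Z_{w(x)},\overline P_x\rangle=\langle\theta_x/\alpha,\overline P_x\rangle=1
$$
Now multiply the expansion of $\overline P_x$ back by $\prod_{i<j}\zeta(z_i/z_j)$. Each factor $z_i/z_j$ with $i<j$ increases the exponent word. Hence the monomial $z^{w(x)}\prod_{i<j}z_j/z_i$ has coefficient $1$ in $\overline P_x$.
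\end{proof}

\section{Specializing the Parameters}\label{sec:spec}

\subsection{}\label{sub:zero}
Let $F$ be as in Theorem \ref{thm:spec}. If $\alpha=0$ in $F$, then $\phi=1$ by \eqref{eqn:phi}, so:
$$
Z_w=\Sym(z^w)\prod_{i<j}\zeta(z_i/z_j)
$$
A basis of $\CS_F$ is then given by the $Z_w$ with $w$ non-decreasing, where in characteristic $p$ no letter may occur $p$ or more times. In this case $\zeta$ is a Laurent polynomial but not a monomial, so $\overline P_{2,0}=1$ is not in $\CS_F$. For the remaining cases we need two facts.

\begin{lemma}\label{lem:witt}
Let $J$ be the set of $n$ such that $M_n\neq0$ in $F$. The subalgebra of $\Lambda\otimes F$ generated by all the $\theta_n$ is freely generated by those with $n\in J$.
\end{lemma}

\begin{proof}
We may assume that $F$ is algebraically closed. In characteristic zero, let $O=F$. Otherwise, let $O$ be the ring of Witt vectors of $F$, and lift the $q_a$ to their Teichm\"uller representatives. In both cases $O$ is a domain of characteristic zero, in which $M_n$ is a unit for $n\in J$ and is zero for $n\notin J$.

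By \eqref{eqn:tri}, the $\theta_n$ with $n\in J$ and the $h_n$ with $n\notin J$ freely generate $\Lambda\otimes O$. Thus $B=O[\theta_n:n\in J]$ is a polynomial ring, and a direct summand of $\Lambda\otimes O$. Over the fraction field of $O$, formula \eqref{eqn:theta} shows that $B$ is generated by the $p_n$ with $n\in J$, and that it contains every $\theta_n$. As $B$ is a direct summand, every $\theta_n$ lies in $B$ itself. Now reduce to $F$.
\end{proof}

\begin{proposition}\label{prop:bound}
Suppose that no $q_a$ is a root of unity in $F$. Then the space of elements of $\CA_F$ of bidegree $(k,d)$ and slope $\le\mu$ has dimension at most the number of convex paths with sum $(k,d)$ and all slopes $\le\mu$.
\end{proposition}

For generic parameters this is \cite[Proposition 2.9]{N1}. We adapt that argument in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Write each $S_v$ as an $R$-linear combination of the $Z_w$. The same combination of coefficients of $\widehat f$ is a linear functional on $\CV\otimes_RF$. These functionals are dual to the images of the $W_v$, which proves (1).

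Let $\alpha\ne0$. By \eqref{eqn:bases}, ordered multiplication identifies $\CW\otimes_RF$ with the restricted tensor product of copies of $\Lambda\otimes F$, one for each slope. The algebra $\CS_F$ is spanned by the $\theta_v$, so it is the tensor product of the subalgebras of Lemma \ref{lem:witt}. This proves (2).

If some $q_a$ is a root of unity, then some $M_n$ vanishes. By (2) or by Subsection \ref{sub:zero}, $\CS_F$ is then a proper subspace of $\CW\otimes_RF\subset\CA_F$. If no $q_a$ is a root of unity, then all the $\theta_v$ are linearly independent by (2). When all slopes of $v$ are at most $\mu$, the element $\theta_v$ has slope $\le\mu$, by Lemma \ref{lem:cop} and \cite[Proposition 2.7]{N1}. Proposition \ref{prop:bound}, for all $\mu$, now shows that the $\theta_v$ span $\CA_F$. This proves (3).
\end{proof}

\section{The Commuting Stack}\label{sec:comm}

\subsection{}\label{sub:iota}
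Let $\fg=\mathfrak{gl}_k$, with pairs of matrices denoted by $(X,Y)\in\fg^2$. The entries of $X$ and $Y$ have characters $q_1z_i/z_j$ and $q_2z_i/z_j$. For an equivariant module $N$ on the commuting variety, put:
$$
\iota_0(N)=\sum_i(-1)^i\operatorname{ch}\operatorname{Tor}_i^{\BC[\fg^2]}(N,\BC),\qquad\iota(N)=(-q)^{-\binom k2}\iota_0(N)
$$
The map $\iota_0$ is a homomorphism for the shuffle product with kernel $\zeta_0=-q\zeta$, see \cite[Section 2]{N3}. Hence $\iota:K\to\CV$ is a homomorphism.

Let $K^{\mathrm{sn}}$ be the analogue of $K$ for pairs with $Y$ nilpotent. We use Theorem 1.4 and Lemma 1.6 of \cite{N3}: the map $\iota$ is injective on $K^{\mathrm{sn}}$, and its image has an $R$-basis of ordered products of certain elements $\overline H_{nx}$. By Section 4 of that paper, $\overline H_{nx}$ is obtained from $h_n$ by replacing each $p_j$ with $(q_2^j-1)P_{jx}$, up to units of $R$. In particular, $\iota(K^{\mathrm{sn}})\subset\CL\otimes\BQ$.

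\begin{proposition}\label{prop:upper}
We have $\iota(K)\subset\CL$. The kernel of $\iota$ on $K_k$ is killed by $D_a=\prod_{j=1}^k(1-q_a^j)$ for $a=1,2$.
\end{proposition}

\begin{proof}
Let $\xi\in K_k$. Tensoring with the Koszul complex of $\operatorname{tr}Y,\dots,\operatorname{tr}Y^k$ shows that $D_2\xi$ comes from $K^{\mathrm{sn}}$. Hence $D_2\iota(\xi)\in\CL\otimes\BQ$, and $\iota(\xi)=0$ implies $D_2\xi=0$. Exchanging $X$ and $Y$ gives the same statements for $D_1$, because the $m_v$ are symmetric in $q_1,q_2$.

Since $D_1$ and $D_2$ are coprime, the coordinates of $\iota(\xi)$ in the basis $m_v$ lie in $R\otimes\BQ$. We also have $\iota(\xi)\in\CA\cap\CV=\CW$, so these coordinates lie in $R[\alpha^{-1}]$ by Theorem \ref{thm:main}. The intersection of the two rings is $R$.
\end{proof}

\subsection{}\label{sub:ginzburg}
For the opposite inclusion, let $\CO_k$ be the coordinate ring of the normalization of the reduced commuting variety. Let $\fb\subset\fg$ be the Lie algebra of a Borel subgroup $B$, with nilradical $\fn$. On $GL_k\times^B\fb^2$, the commutator is a section of the vector bundle with fibre $\fn$.

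We use the following result of Ginzburg \cite[Sections 1.4--1.5]{G}. The Koszul complex of this section has hypercohomology only in degree zero, where it is the coordinate ring of the normalized isospectral commuting variety, as an equivariant $\BC[\fg^2]$-module. The $S_k$-invariant part of this ring is $\CO_k$. In particular, $\CO_k$ is a direct summand.

\begin{proposition}\label{prop:class}
We have $\iota(\CO_k)=f[(1,0)]$ for some $f\in e_k+\BZ[e_1,\dots,e_{k-1}]$.
\end{proposition}

\begin{proof}
Put $\xi=\iota(\CO_k)$, which has bidegree $(k,0)$.

\emph{Step 1: the weights of $\xi$.} The space $GL_k\times^B\fb^2$ is cut out in $GL_k/B\times\fg^2$ by a regular section of $(\fg/\fb)^{\oplus2}$. By Subsection \ref{sub:ginzburg}, $\operatorname{Tor}(\CO_k,\BC)$ is therefore a subquotient of:
$$
H^\bullet\Big(GL_k/B,\ {\textstyle\bigwedge^\bullet}\big(q_1(\fg/\fb)^*\oplus q_2(\fg/\fb)^*\oplus q\,\fn^*\big)\Big)
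$$
Filter this bundle by line bundles. By Bott's theorem, the total cohomology of each line bundle is irreducible or zero. Dividing by $(-q)^{\binom k2}$, we find that $\xi$ is a $\BZ$-linear combination of expressions:
$$
\Sym\prod_{i<j}\frac{t_{ij}^{-1}\prod_{a\in A_{ij}}(q_at_{ij})}{1-t_{ij}},\qquad t_{ij}=\frac{z_i}{z_j},\quad A_{ij}\subset\{1,2,3\}
$$
Divide one summand of such a symmetrization by $\prod_{i<j}\zeta(t_{ij})$, and use $q_1q_2q_3=1$. Depending on whether the permutation inverts it, a pair $i<j$ contributes one of:
$$
\frac{\prod_{a\in A}(q_at_{ij})}{\prod_{a=1}^3(1-q_at_{ij})},\qquad-\frac{\prod_{a\notin A}(q_a^{-1}t_{ij})}{\prod_{a=1}^3(1-q_at_{ij})}
$$
for some $A\subset\{1,2,3\}$. Thus $\widehat\xi$ is a power series over $\BZ$ in the quantities $q_a^{\pm1}z_i/z_j$ with $i<j$. Put $\operatorname{ht}(w)=\sum_i|w|_i$, so that $z_i/z_j$ has height $j-i\geq1$. We conclude that $\langle Z_w,\xi\rangle=0$ if some $|w|_i$ is negative. Moreover, all exponents of $q_1$ and of $q_2$ in $\langle Z_w,\xi\rangle$ have absolute value at most $\operatorname{ht}(w)$.

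\emph{Step 2: the coordinates of $\xi$ are integers.} By Proposition \ref{prop:upper}, we have $\xi=\sum_vc_vm_v$ with $c_v\in R$. By duality, $\langle S_v,\xi\rangle=\alpha^{k-\ell(v)}c_v$. If $v$ has a non-zero slope, then its first vector has negative slope. Every word in $S_v$ then has a negative partial sum, so $c_v=0$.

If all slopes of $v$ are zero, Lemma \ref{lem:word} writes $S_v$ as an integer combination of words of height at most $k-\ell(v)$. The exponents of $q_1$ and $q_2$ in $\alpha^{k-\ell(v)}c_v$ thus have absolute value at most $k-\ell(v)$. The extreme exponents of $q_1$, and of $q_2$, in $\alpha$ are $-1$ and $1$. This forces $c_v\in\BZ$. Hence $\xi=f[(1,0)]$ with $f\in\Lambda$ homogeneous of degree $k$.

\emph{Step 3: the coefficient of $e_k$.} The commuting pairs with $Y$ regular form a smooth dense open subset, which is a vector bundle over the set of regular matrices. An element of $\CO_k$ of degree $\le0$ in $X$ is therefore a function of the regular matrix $Y$. It extends to $\fg$, since the non-regular matrices have codimension at least $2$. So $\CO_k$ has no negative degrees in $X$, and its degree zero part is the ring of polynomials in $Y$. Consequently $\iota_0(\CO_k)=1$ at $q_1=0$.

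At $q_1=0$ we have $\zeta_0(t)=(1-q_2t)/(1-t)$. Recall from \cite[III.1]{Mac} that:
$$
\Sym\prod_{1\le i<j\le n}\frac{1-q_2z_i/z_j}{1-z_i/z_j}=\prod_{j=1}^n\frac{1-q_2^j}{1-q_2}
$$
In \eqref{eqn:p}, only the term $s=0$ survives at $q_1=0$. For any partition $\nu$ of $k$ we obtain:
$$
(-q)^{\binom k2}p_\nu[(1,0)]\,\Big|_{q_1=0}=\prod_{j=1}^k(1-q_2^j)\cdot\prod_i\frac{(-1)^{\nu_i-1}}{1-q_2^{\nu_i}}
$$
When $q_2$ is a primitive $k$-th root of unity, this polynomial equals $(-1)^{k-1}k$ for $\nu=(k)$, and vanishes for all other $\nu$. So the coefficient of $p_k$ in $f$ is $(-1)^{k-1}/k$. This is also the coefficient of $p_k$ in $e_k$, and the Proposition follows.
\end{proof}

\subsection{}
To pass to other slopes, we use the five-term relation of Garsia and Mellit \cite{GM}. The Appendix contains a proof in our setting, based on their idea of combining a degree bound with a symmetry. For a primitive vector $x$, put $T_x(t)=\sum_{n\geq0}e_n[x]t^n$.

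\begin{proposition}\label{prop:five}
If $x,y$ are vectors with $\det(x,y)=1$, then:
$$
T_{x+y}(st)=T_x(s)^{-1}*T_y(t)*T_x(s)*T_y(t)^{-1}
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:k}]
Let $\CL'$ be the $R$-algebra generated by the $e_n[(1,d)]$. By Proposition \ref{prop:class} and induction on $n$, the algebra $\iota(K)$ contains every $e_n[(1,0)]$. Tensoring with powers of the determinant shows that it contains:
$$
(z_1\cdots z_n)^d\,e_n[(1,0)]=e_n[(1,d)]
$$
so $\CL'\subset\iota(K)$. By Subsection \ref{sub:split} and Proposition \ref{prop:five}, induction on the first coordinate of $x$ gives $e_n[x]\in\CL'$ for every primitive $x$. Since the $e_n$ generate $\Lambda$, we get $\CL\subset\CL'$. Together with Proposition \ref{prop:upper}, this yields $\CL=\CL'=\iota(K)$. The kernel of $\iota$ is torsion and its image is torsion-free, so the kernel is the torsion submodule.
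\end{proof}

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:word}]
We use induction on $k$, the case $k=1$ being trivial. Take $y,y'$ as in \eqref{eqn:split}. The triangle $0,y,x$ is a point reflection of the triangle $0,y',x$. So $y$ is the only lattice point that lies strictly above $[0,x]$ and weakly below the broken line $0,y,x$. It follows that $w(x)$ is the concatenation $w(y)w(y')$. By induction, $P_y*P_{y'}$ equals $Z_{w(x)}$ plus an integer combination of smaller words.

The words in $P_{y'}*P_y$ are at most $w(y')w(y)$. The broken line $0,y',x$ lies below $[0,x]$, so $w(y')w(y)\le w(x)$. The inequality is strict at the corner $y'$. Now apply \eqref{eqn:split}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sym}]
For words $w,w'$ of length $k$, the coefficient of $z^{w'}$ in $\widehat{Z_w}$ is the sum over $\sigma\in S_k$ of the constant terms of:
$$
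\prod_iz_i^{-w'_i}z_{\sigma(i)}^{w_i}\prod_{i<j,\ \sigma(i)>\sigma(j)}\phi\Big(\frac{z_{\sigma(j)}}{z_{\sigma(i)}}\Big)
$$
The substitution $z_{\sigma(i)}\mapsto z_i^{-1}$ turns this into the term indexed by $\sigma^{-1}$, with $w$ and $w'$ exchanged. So \eqref{eqn:pair} is symmetric on words. It respects all linear relations among the $Z_w$ in its second argument, and hence also in its first. Since the $Z_w$ span $\CA$, the Lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
The subgroup of $F^\times$ generated by the $q_a$ has a homomorphism $\gamma$ to $\mathbb R$ that is non-zero on each $q_a$. The three values add up to zero. After permuting the $q_a$ and changing the sign of $\gamma$, we may assume that $0<\gamma(q_1),\gamma(q_2)<\gamma(q)$. Then $q_1,q_2\notin q^\BZ$, and $q_1/q_2\in q^\BZ$ only if $q_1=q_2$.

For a partition $\rho=(k_1\ge\dots\ge k_t)$ of $k$, let $\varphi_\rho f$ be the specialization of $f$ at the progressions $y_iq,y_iq^2,\dots,y_iq^{k_i}$, for $1\le i\le t$. Suppose that $\varphi_{\rho'}f=0$ for all $\rho'>\rho$ in the dominance order, and fix $i<j$.

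After specializing the $i$-th progression only, \eqref{eqn:wheel} makes $f$ divisible by:
$$
\prod_{a=1}^{k_i-1}(z-q_1q^ay_i)(z-q_2q^ay_i)
$$
for each remaining variable $z$. Indeed, the quadratic factors for distinct $a$ are coprime, even if $q_1=q_2$. This gives $2(k_i-1)k_j$ linear factors of $\varphi_\rho f$ in $y_i,y_j$. The vanishing of the $\varphi_{\rho'}f$ gives the $2k_j$ further factors $y_j-q^cy_i$, for $-k_j\le c<0$ and for $k_i-k_j<c\le k_i$. These are distinct, and coprime to the previous ones.

Let $r_0$ be the product of all these factors, over all $i<j$. It divides $\varphi_\rho f$, and it is symmetric in $y_i,y_j$ whenever $k_i=k_j$. The pair $i,j$ contributes degree $2k_ik_j$ to $r_0$. Hence:
$$
\frac{\varphi_\rho f}{r_0}\prod_iy_i^{k_i(k-k_i)}
$$
has total degree $d$, has degree at most $\mu k_i$ in $y_i$, and has the same symmetry. The dimension of the space of such Laurent polynomials is the number of convex paths $\{(k_1,d_1),\dots,(k_t,d_t)\}$ with $\sum d_i=d$ and $d_i\le\mu k_i$. Finally, filter by the kernels of the $\varphi_\rho$, in an order that refines dominance. Since $\varphi_{(1^k)}$ is injective, summing over $\rho$ gives the bound.
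\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:five}]
We work in $\CE$, where $T_x$ makes sense for every primitive $x\in\BZ^2$. The relations of $\CE$ are invariant under $SL_2(\BZ)$, so we may take $x=(1,0)$ and $y=(0,1)$. Write the right-hand side as $G=\sum G_{k,j}s^kt^j$.

By \eqref{eqn:rel}, we have $[u_{0,n},u_{1,d}]=u_{1,d+n}$. So the commutator with $u_{0,n}$ acts on $\CE^+\cong\CA$ as multiplication by $\sum_iz_i^n$. Conjugation by $T_y(t)$ therefore acts as multiplication by $\prod_i(1+tz_i)$, and:
$$
G=T_x(s)^{-1}*\sum_{k\ge0}s^k\,e_k[x]\prod_{i=1}^k(1+tz_i)
$$
It follows that $G_{k,j}=0$ for $j>k$, and that $G_{k,k}=z_1\cdots z_k\,e_k[x]=e_k[x+y]$.

The relations \eqref{eqn:rel} also show that $u_{k,d}\mapsto u_{d,k}$ defines an anti-automorphism of $\CE$. Combined with the exchange of $s$ and $t$, it swaps $T_x(s)$ and $T_y(t)$, and so it fixes $G$. It thus sends $G_{k,j}$ to $G_{j,k}$. Hence $G_{k,j}=0$ for $j<k$ as well, and $G=T_{x+y}(st)$.
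\end{proof}

\end{document}
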